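\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\TT}{\mathbb T}
\newcommand{\xnat}{X^{\natural}}
\newcommand{\Dc}{D^b_{coh}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Alb}{\operatorname{Alb}}

\begin{document}

\title[Sheaves with connection and dual schemes]{Varieties with a Fourier--Mukai transform for sheaves with connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

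Fix an algebraically closed field $k$ of characteristic $p\ge0$. For a smooth variety $Y$, let $\cD_Y$ be the sheaf of rings whose modules are the sheaves with integrable connection, so that no divided powers are present when $p>0$. Let $A$ be an abelian variety, $X$ its dual, and $\xnat\to X$ the moduli space of degree-zero line bundles on $A$ with a connection. Building on Mukai's duality \cite{Mu1}, Rothstein \cite{R} and Laumon \cite{L} obtained an equivalence
\begin{equation}\label{LR}
D^b\Mod(\cO_{\xnat})\simeq D^b\Mod(\cD_A)
\end{equation}
of derived categories of quasicoherent modules, which preserves coherence. Rothstein also treated arbitrary connections, which correspond to sheaves on $X$ with a \emph{splitting}:
\begin{equation}\label{LRsp}
D^b\Mod(\cO_X)_{sp}\simeq D^b\Mod(\cO_A)_{cxn}.
\end{equation}

These theorems have been extended to generalized 1-motives \cite{L}, to special $D$-algebras and twisted differential operators on abelian varieties \cite{PR}, and to formal abelian schemes \cite{V}. Equivariant forms, for orbifold quotients of elliptic curves, appear in \cite{G}. Schnell \cite{S} studied the transforms of holonomic modules, and Arinkin and Favero \cite{F} showed that $\Dc(\cD_A)$ determines $A$ among abelian varieties. The present paper asks for which projective varieties an equivalence like \eqref{LR} exists at all. We have not found this question treated in the literature.

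Throughout, $Y$ is a smooth connected projective variety of dimension $n\ge1$. Let $\cD$ be $\cD_Y$ or a twisted form of it. A \emph{dual scheme} of $\cD$ is a separated $k$-scheme $Z$ of finite type together with a $k$-linear equivalence
\[
\Phi:\Dc(\cO_Z)\longrightarrow\Dc(\cD).
\]
We take $\Phi$ to be an equivalence of dg categories. By uniqueness of enhancements \cite[Theorem A]{CNS}, one exists as soon as there is an exact equivalence. The notation $A/G$ always means the quotient of an abelian variety by a finite group acting freely on the underlying variety.

\begin{Thm}\label{main}
Assume $p=0$ or $p>n$. Then $\cD_Y$ has a dual scheme if and only if $Y\cong A/G$ with $\gcd(|G|,p)=1$.
\end{Thm}

Since $\gcd(m,0)=m$, this says that in characteristic zero \eqref{LR} characterizes abelian varieties. In characteristic $p$ it holds for a strictly larger class. The ``if'' part is valid in every characteristic. For $0<p\le n$ we prove the ``only if'' part under the assumption that $\Phi$ takes skyscraper sheaves to complexes of rank prime to $p$, as \eqref{LR} and all the equivalences constructed below do. We do not know whether this assumption can be dropped.

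The new equivalences come from an extension of both \eqref{LR} and \eqref{LRsp}, in which connections are twisted by a fractional power of a line bundle.

\begin{Thm}\label{exist}
Let $Y=A/G$, with $|G|$ invertible in $k$. Let $L$ be ample on $Y$, and let $e$ be sufficiently divisible among the positive integers invertible in $k$. Then there are a smooth projective variety $B$, an affine bundle $Z\to B$, and equivalences
\[
D^b\Mod(\cO_B)_{sp}\simeq D^b\Mod(\cO_Y)^{L^{1/e}}_{cxn},\qquad
D^b\Mod(\cO_Z)\simeq D^b\Mod(\cD_{L^{1/e}}),
\]
the second of which preserves coherence. If $p>0$ or $G=1$, the twist $L^{1/e}$ can be omitted.
\end{Thm}

In characteristic zero no further varieties appear, even if one allows arbitrary twists on one side and arbitrary stacks on the other.

\begin{Thm}\label{twisted}
For $p=0$ the following are equivalent.
\begin{enumerate}
\item $Y\cong A/G$ for some $A$ and $G$.
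\item Some sheaf $\cD$ of twisted differential operators on $Y$ has a dual scheme.
\item For some such $\cD$, the dg category $\Dc(\cD)$ is equivalent to that of perfect complexes over an Azumaya algebra on an algebraic stack locally of finite type.
\end{enumerate}
\end{Thm}

The idea of Theorem \ref{exist} is as follows. Taking $G$-equivariant objects in \eqref{LR} only leads to twisted sheaves on the stack $[\xnat/G]$. We first tensor the Poincar\'e bundle with a semi-homogeneous bundle \cite{Mu2} whose Euler characteristic is prime to $|G|$. This moves the group action off its fixed points and removes the twist. In characteristic $p$ the fraction $1/e$ is congruent to an integer, so the price paid on the side of connections disappears. For the converse, the main point is that a dual scheme forces the cotangent bundle of $Y$, in characteristic $p$, to be proper over an affine variety of dimension $n$.

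Section \ref{sec:equiv} proves Theorem \ref{exist}. Section \ref{sec:dual} collects general properties of dual schemes and proves Theorem \ref{main} for $p=0$. Section \ref{sec:p} treats positive characteristic. Section \ref{sec:stack} proves Theorem \ref{twisted} and determines exactly which twists have a dual scheme. Section \ref{sec:ex} contains examples.

\section{The equivalence theorem}\label{sec:equiv}

\subsection{}
Let $L$ be a line bundle on $Y$ and $e$ a positive integer invertible in $k$. An \emph{$L^{1/e}$-connection} on a quasicoherent sheaf assigns a connection $\nabla^\ell$ to each local generator $\ell$ of $L$, compatibly with restriction, so that
\[
\nabla^{f\ell}=\nabla^\ell-\frac1e\,\frac{df}{f}.
\]
Such sheaves form the category $\Mod(\cO_Y)^{L^{1/e}}_{cxn}$. The integrable ones are the modules over a sheaf of rings $\cD_{L^{1/e}}$. An $e$-th root of $L$ carries a canonical integrable $L^{1/e}$-connection. If $p>0$ and $ue\equiv1\pmod p$, tensoring with $L^{-u}$ turns $L^{1/e}$-connections into ordinary ones.

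Let $Z\to B$ be a torsor under a vector bundle $\mathcal T$ on a smooth projective variety. A \emph{splitting} on a quasicoherent $\cO_B$-module $F$ assigns to each local section $s$ of $Z\to B$ a linear map $\psi_s:F\to\mathcal T\otimes F$, with $\psi_{s+t}=\psi_s-t\otimes1$. Sheaves with splitting form the category $\Mod(\cO_B)_{sp}$. Those for which the components of $\psi_s$ commute are the quasicoherent sheaves on $Z$.

Let $\cV$ be a vector bundle on $Y\times B$. Suppose that its pullback to $Y\times Z$ has an integrable $L^{1/e}$-connection relative to $Z$ which is affine along the fibers: $\nabla_{s+t}=\nabla_s+\theta(t)$, with $\theta:\mathcal T\otimes\cV\to\Omega_Y^1\otimes\cV$ linear. For a sheaf with splitting, the operator $\nabla_s\otimes1+\theta(\psi_s)$ on $\cV\otimes F$ does not depend on $s$. Direct image to $Y$, computed by a \v Cech complex, gives functors
\begin{equation}\label{functors}
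\begin{aligned}
\Phi_\cV&:D^b\Mod(\cO_B)_{sp}\longrightarrow D^b\Mod(\cO_Y)^{L^{1/e}}_{cxn},\\
\Phi_\cV&:D^b\Mod(\cO_Z)\longrightarrow D^b\Mod(\cD_{L^{1/e}}).
\end{aligned}
\end{equation}
We use Rothstein's theorems \cite[Theorems 2.2, 4.5, 6.2]{R} in the following form. For $\xnat\to X$, the trivial twist, and the Poincar\'e bundle $\cP$ on $A\times X$, both functors \eqref{functors} are equivalences, and the second identifies the coherent subcategories. We write $\cP_x$ for the line bundle, with or without connection, attached to a point $x$ of $\xnat$ or $X$.

\subsection{}
Let $\pi:A\to Y=A/G$, with $m=|G|$ invertible in $k$. Let $L$ be any line bundle on $Y$. Put $L_A=\pi^*L$, let $\lambda:A\to X$ be the associated homomorphism, and set $K=A[e]\cap\ker\lambda$. The next lemma is a version with connection of Mukai's semi-homogeneous bundles \cite{Mu2}.

\begin{Lem}\label{bundle}
There is a vector bundle $\cE$ on $A$ with an integrable $L_A^{1/e}$-connection, of rank $\rho=[A[e]:K]^{1/2}$, with the following properties.
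\begin{enumerate}
\item The group $\Sigma=\{x\in\xnat:\cE\otimes\cP_x\cong\cE\}$ has order $\rho^2$ and injects into $X$. Moreover $\mathcal End\,\cE\cong\bigoplus_{x\in\Sigma}\cP_x$.
\item For each $g\in G$ there is $x\in\xnat$ with $g^*\cE\cong\cE\otimes\cP_x$.
\item $\chi(\cE)^2=\chi(L_A)^2/|K|$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $X$ is divisible, $[e]^*L_A\cong\Lambda^e$ for a line bundle $\Lambda$ algebraically equivalent to $L_A^e$. It is invariant under translation by $A[e]$. Let $H$ be the group of lifts of these translations to $\Lambda$ which induce the natural action on $[e]^*L_A$. This is a central extension of $A[e]$ by $\mu_e$, and it preserves the twisted connection of $\Lambda$. Its commutator pairing is the Weil pairing of $a$ with $\lambda(b)$ \cite[\S23]{Mum}, whose radical is $K$.

Consider the representations of $H$ on which $\mu_e$ acts by the inverse of the standard character. The irreducible ones have dimension $\rho$ and differ from one another by characters of $A[e]$. Fix one, $U$. The characters of $A[e]$ trivial on $K$ are exactly those which preserve $U$, and $\operatorname{End}U$ is their direct sum. Let $\cE$ be the descent of $\Lambda\otimes U$ along $[e]$. The characters of $A[e]$ are the points of $\xnat[e]\cong X[e]$, so (1) follows.

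Lift $g$ through $[e]$ to an automorphism $\tilde g$ of the variety $A$. Then $\tilde g^*\Lambda$ is another $e$-th root of $[e]^*L_A$. As $[e]^*$ is surjective on $\xnat$, we have $\tilde g^*\Lambda\cong\Lambda\otimes[e]^*\cP_x$ for some $x$. Hence $g^*\cE\otimes\cP_x^{-1}$ is the descent of $\Lambda\otimes U'$, where $U'$ has the same dimension and the same $\mu_e$-character as $U$. So $U'$ is irreducible and is a twist of $U$, which gives (2). Finally, $e^{2n}\chi(\cE)=\rho\,\chi(\Lambda)=\rho\,e^n\chi(L_A)$, which is (3).
\end{proof}

Let $\Gamma$ be the set of pairs $(g,\gamma)$, where $g\in G$ and $\gamma$ is an automorphism $x\mapsto g^*x+x_0$ of $\xnat$ with $g^*\cE\cong\cE\otimes\cP_{x_0}$. Thus
\begin{equation}\label{gamma}
g^*(\cE\otimes\cP_x)\cong\cE\otimes\cP_{\gamma x}.
\end{equation}
Under composition $\Gamma$ is a group of order $m\rho^2$, and it acts on the affine bundle $\xnat\to X$. We usually denote its elements by $\gamma$ alone. Define exact functors between connections on $A$ and $L^{1/e}$-connections on $Y$ by
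\[
I(M)=\pi_*(\cE\otimes M),\qquad J(N)=\cE^\vee\otimes\pi^*N.
\]
Since $\pi$ is finite \'etale, $J$ is right adjoint to $I$. Lemma \ref{bundle} gives
\begin{equation}\label{JI}
JI(\cP_x)\cong\bigoplus_{\gamma\in\Gamma}\cP_{\gamma x}.
\end{equation}

\subsection{}
We now impose the condition
\begin{equation}\label{star}
\chi(A,\pi^*\kappa\cdot\cE)=1\quad\text{for some }\kappa\in K_0(Y).
\end{equation}

\begin{Lem}\label{free}
Under \eqref{star}, $\Gamma$ acts freely on $X$.
\end{Lem}

\begin{proof}
Suppose $(g,\gamma)$ fixes $x\in X$. The vector bundle $\cE\otimes\cP_x$ has only scalar endomorphisms by Lemma \ref{bundle}(1), and it is $g$-invariant by \eqref{gamma}. After rescaling the isomorphism, it descends to $A/\langle g\rangle$. So the order of $g$ divides $\chi(\pi^*\kappa\cdot\cE\otimes\cP_x)=1$. Then $\gamma$ is a translation by an element of $\Sigma$, and $\Sigma$ injects into $X$.
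\end{proof}

Put $B=X/\Gamma$ and $Z=\xnat/\Gamma$, and let $q:X\to B$ be the quotient map. Then $B$ is smooth and projective, and $Z\to B$ is an affine bundle with pullback $\xnat\to X$.

\begin{Lem}\label{descent}
After $\cP$ is tensored with a line bundle from $X$, the bundle $\cV_1=(\pi\times1)_*(\cE\otimes\cP)$ on $Y\times X$ descends to a bundle $\cV$ on $Y\times B$, and its relative connection descends to $Y\times Z$.
\end{Lem}

\begin{proof}
By \eqref{JI} and Lemma \ref{free}, the bundles $I(\cP_x)$ have only scalar $\cO$-linear endomorphisms. Hence any endomorphism of $\cV_1$ over a reduced base is multiplication by a function on that base.

Write $\kappa$ as a difference of two vector bundles, and form the line bundle $\Delta(\cV_1)=\det Rp_{X*}(\kappa\otimes\cV_1)$ on $X$. By \eqref{star}, we have $\Delta(\cV_1\otimes N)=\Delta(\cV_1)\otimes N$ for a line bundle $N$ on $X$, and a scalar $t$ acts on $\Delta(\cV_1)$ by $t$. Twist $\cP$ so that $\Delta(\cV_1)$ is trivial, and fix a trivialization.

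By \eqref{gamma} and the universal property of $\cP$, we have $(1\times\gamma)^*\cV_1\cong\cV_1\otimes N$ for some $N$. Applying $\Delta$ shows that $N$ is trivial. Exactly one isomorphism $(1\times\gamma)^*\cV_1\cong\cV_1$ respects the trivialization of $\Delta$. By uniqueness these isomorphisms form a descent datum.

Locally on $\xnat$, \eqref{gamma} also provides a horizontal isomorphism. Ours differs from it by a function on $\xnat$, so it is horizontal as well.
\end{proof}

We come to the equivalence.

\begin{Thm}\label{equiv}
Under \eqref{star}, both functors $\Phi=\Phi_\cV$ of \eqref{functors} are equivalences. The second identifies the coherent subcategories, and takes skyscraper sheaves to vector bundles of rank $m\rho$.
\end{Thm}

\begin{proof}
We treat the two functors together. Let $\Phi_0=\Phi_\cP$. It is still an equivalence, since $\cP$ has only been twisted by a line bundle from $X$. The functors $q_*$ and $q^*$ are exact, and $q^*$ is right adjoint to $q_*$ because $q$ is finite \'etale. By construction $\Phi q_*\cong I\Phi_0$. Adjunction yields a natural transformation
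\[
\beta:\Phi_0q^*\longrightarrow JI\Phi_0q^*\cong J\Phi q_*q^*\longrightarrow J\Phi.
\]
On the underlying complexes of $\cO$-modules, $\beta$ is induced by a map of vector bundles
$(1\times q)_*\cP\to\cE^\vee\otimes(\pi\times1)^*\cV$ on $A\times B$. Over $b\in B$ this is the map
\[
\bigoplus_{q(x)=b}\cP_x\longrightarrow J(\cV_b)
\]
whose $x$-component is the unit $\cP_x\to JI(\cP_x)$, which is nonzero. By \eqref{JI} and Lemma \ref{free}, source and target are the sum of the same pairwise non-isomorphic line bundles of degree zero. So the map is diagonal and invertible, and $\beta$ is an isomorphism.

It follows that $\Phi$ induces bijections
\begin{align*}
\Hom(q_*F_0,F)&=\Hom(F_0,q^*F)=\Hom(\Phi_0F_0,J\Phi F)\\
&=\Hom(\Phi q_*F_0,\Phi F).
\end{align*}
Every $F$ is a direct summand of $q_*q^*F$, since $|\Gamma|$ is invertible in $k$. So $\Phi$ is fully faithful. Its essential image contains that of $I$. It is also closed under direct summands, because bounded derived categories are idempotent complete. Every $N$ is a direct summand of $IJ(N)=\pi_*\mathcal End(\cE)\otimes N$, by the trace. Thus $\Phi$ is an equivalence.

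The statement on coherence follows from $J\Phi\cong\Phi_0q^*$, since $J$ and $q^*$ preserve and detect coherence. The last statement holds because $\cV$ has rank $m\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $L$ be ample, and let $e$ kill the prime-to-$p$ part of $\ker\lambda$ (all of it if $p=0$). Since $\deg\lambda=\chi(L_A)^2$, Lemma \ref{bundle}(3) shows that $|\chi(\cE)|$ is $1$ or a power of $p$. The class of a point of $Y$ gives the value $m\rho$ in \eqref{star}. These two integers are coprime, so \eqref{star} holds and Theorem \ref{equiv} applies. If $p>0$, we remove the twist by tensoring with $L^{-u}$. If $G=1$, we may instead take $L=\cO$, $e=1$ and $\kappa$ the class of a point, which returns \eqref{LR} and \eqref{LRsp}.
\end{proof}

This also proves the ``if'' part of Theorem \ref{main} in all characteristics.

\section{Dual schemes}\label{sec:dual}

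\subsection{}
In this section $\cD$ is $\cD_Y$ or, if $p=0$, any sheaf of twisted differential operators \cite[\S2]{BB}. We call a complex \emph{$\cO$-coherent} if its cohomology is bounded and $\cO_Y$-coherent. Its rank is the alternating sum of the generic ranks of the cohomology sheaves. We need three standard facts.

First, $\cD$ has finite homological dimension. By lifting a graded resolution of the associated graded module, one resolves any coherent module by finitely many successive extensions of modules $\cD\otimes E$, with $E$ a vector bundle. Now $R\Hom(\cD\otimes E,P)=R\Gamma(Y,E^\vee\otimes P)$. So each $N\in\Dc(\cD)$ has a class $\kappa_N\in K_0(Y)$ with
\begin{equation}\label{kappa}
\chi(N,P)=\chi(Y,\kappa_N\cdot P)\quad\text{for all $\cO$-coherent }P.
\end{equation}

Second, we have \emph{Beilinson's criterion}. Let $\mathcal A$ be a quasicoherent sheaf of noetherian algebras on a variety $T$, and $\cK$ a complex of quasicoherent $\cO_Y\boxtimes\mathcal A$-modules. Suppose $Rp_{T*}(E\otimes\cK)$ has bounded coherent cohomology for every vector bundle $E$ on $Y$. Then $\cK$ has bounded coherent cohomology. To see this, embed $Y$ in a projective space and use the resolution of the diagonal \cite{Be}.

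Third, derived Morita theory \cite[\S8]{T} identifies dg functors between coherent derived categories of $\cD$-modules, or of sheaves on smooth varieties, with kernels on the product. It identifies natural transformations with morphisms of kernels. It applies because the quasicoherent derived categories have compact generators, whose external products generate on the product.

\begin{Lem}\label{RR}
Assume $p=0$ or $p>n$. Let $P$ be a coherent sheaf on $Y$ admitting a connection, and let $\kappa\in K_0(Y)$. Then $\chi(\kappa\cdot P)=\rk(P)\chi(\kappa)$ in $k$.
\end{Lem}

\begin{proof}
Let $N_i=i!\,ch_i(P)$, an integral polynomial in the Chern classes. By Riemann--Roch, the difference of the two sides is
\[
\sum_{i=1}^n\frac1{i!}\deg\bigl(N_i\cdot[ch(\kappa)\,td(Y)]_{n-i}\bigr).
\]
Only primes $\le n$ occur in the denominators. The image in $k$ of a Chern number can be computed in Hodge cohomology. There $N_i$ is, up to sign, the trace of the $i$-th power of the Atiyah class of $P$ \cite[Ch.~V]{Il}. The Atiyah class vanishes because $P$ has a connection.
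\end{proof}

Suppose $p=0$ and $\cD$ has a nonzero $\cO$-coherent module $P_0$. All such modules are locally free, and $\cD\cong\cD_{L^{1/e}}$ with $L=\det P_0$ and $e=\rk P_0$. For any other such module $P$, the bundle $P\otimes P_0^\vee$ has an ordinary connection. The class of $P_0^\vee$ is invertible in $K_0(Y)_{\mathbb Q}$, so \eqref{kappa} and Lemma \ref{RR} give
\begin{equation}\label{prop}
\chi(N,P)=\rk(P)\,\chi\bigl(Y,\kappa_N\cdot[P_0^\vee]^{-1}\bigr)
\end{equation}
for all $\cO$-coherent complexes $P$.

\subsection{}
Let $(Z,\Phi)$ be a dual scheme of $\cD$. For a closed point $z$, put $P_z=\Phi(k(z))$.

\begin{Lem}\label{basic}
The scheme $Z$ is smooth and connected. If $F$ is a coherent sheaf with proper support, then $\Phi(F)$ is $\cO$-coherent. There is $\kappa\in K_0(Y)$ with $\chi(\kappa\cdot P_z)=1$ for all $z$. If $p>n$, the rank of $P_z$ is prime to $p$.
\end{Lem}

\begin{proof}
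The groups $\operatorname{Ext}^i(k(z),k(z))$ vanish for large $i$, so $Z$ is regular. Let $\cO(1)$ be very ample on $Y$. The modules $\cD\otimes\cO(i)$ generate $\Dc(\cD)$. Their endomorphism rings are domains, and each maps nontrivially to the next. So the category is not a product of two nonzero categories, and $Z$ is connected.

If $F$ has proper support, then
\[
R\Gamma(Y,E^\vee\otimes\Phi F)=R\Hom(\Phi^{-1}(\cD\otimes E),F)
\]
is finite dimensional, and Beilinson's criterion applies. For $\kappa$ take the class attached to $\Phi(\cO_Z)$ by \eqref{kappa}. The last assertion follows by applying Lemma \ref{RR} to the cohomology sheaves of $P_z$.
\end{proof}

The proof of the next lemma follows the reconstruction method of Bondal--Orlov and Favero; compare \cite[\S3]{F}.

\begin{Lem}\label{points}
Let $p=0$. Every $\cO$-coherent $\cD$-module $P$ with $\operatorname{End}(P)=k$ is a shift of some $P_z$.
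\end{Lem}

\begin{proof}
We first show that $Z$ contains no complete curve. Let $C$ be a complete integral curve and $z\in C$. The complement of an affine neighborhood of $z$ is a divisor $D$ with $D\cdot C>0$. Evaluation on $\cO_Z$ and $\cO_Z(-D)$ shows that the functionals $\chi(-,\cO_C)$ and $\chi(-,k(z))$ are linearly independent. This contradicts \eqref{prop}.

Now let $F=\Phi^{-1}(P)$. Then $R\Hom(N,F)$ is finite dimensional for all $N$. Suppose the support of $F$ contains a closed integral curve $C$. That curve is affine, and some cohomology sheaf of $F\otimes^L\cO_C$ has support $C$. So $R\Gamma(F\otimes^L\cO_C)$ is infinite dimensional, a contradiction. Thus $F$ has finite support. It has only scalar endomorphisms and no negative self-extensions, so it is a shifted skyscraper sheaf \cite[Lemma 4.5]{H}.
\end{proof}

\begin{Thm}\label{zero}
If $p=0$ and $\cD_Y$ has a dual scheme, then $Y$ is an abelian variety.
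\end{Thm}

\begin{proof}
By Lemma \ref{points}, non-isomorphic line bundles with integrable connection correspond, up to shift, to distinct points of $Z$. Therefore $H^*_{dR}(Y,\cL)=0$ for every nontrivial such $\cL$. Also $H^i_{dR}(Y)=\operatorname{Ext}^i(\cO_Y,\cO_Y)$ has dimension $\binom{\dim Z}{i}$. It follows that $\dim Z=2n$, that $b_1(Y)=2n$, and that the Albanese variety has dimension $n$.

Let $a:Y\to\Alb$ be the Albanese map. Pullback by $a$ is injective on line bundles with integrable connection. By base change, the complex corresponding to the direct image $a_+\cO_Y$ under \eqref{LR} is nonzero and supported at the origin. So the cohomology modules of $a_+\cO_Y$ are successive extensions of $\cO_{\Alb}$, not all zero. In particular $a$ is surjective, hence generically finite.

Over a dense open set where $a$ is finite \'etale, the connection $a_*\cO_Y$ is both unipotent and semisimple, and so it is trivial. Its horizontal sections are the constants, so $a$ is birational. An exceptional divisor would give $b_2(Y)>b_2(\Alb)$, whereas both numbers equal $\binom{2n}{2}$. Hence $a$ is an isomorphism.
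\end{proof}

\section{Positive characteristic}\label{sec:p}

\subsection{}
Let $p>0$. We mark Frobenius twists by a prime, and put $\TT=T^*Y'$, with fiber $\TT_y$ over $y\in Y'$. The center of $\cD_Y$ is $\cO_\TT$. It is generated by the $p$-th powers of functions and by the elements $\xi^p-\xi^{[p]}$, for vector fields $\xi$. Over its center $\cD_Y$ is an Azumaya algebra of rank $p^{2n}$ \cite[\S2]{BMR}. Let
\[
f:\TT\longrightarrow S=\operatorname{Spec}H^0(\TT,\cO)
\]
be the canonical map, and let $F_s$ be its reduced fiber over $s$.

\begin{Lem}\label{fibration}
Suppose that, for some $y$, a closed subset $R\subset\TT_y\times\TT$ is proper over both factors and surjects onto $\TT$.
\begin{enumerate}
\item The scheme $S$ is a variety of dimension $n$, and $f$ is proper. For general $s$, the fiber $F_s$ is irreducible, and it is finite and surjective over $Y'$.
\item The bundle $\Omega^1_{Y'}$ becomes trivial on a finite cover.
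\item Suppose $\deg(F_s/Y')$ is prime to $p$ for general $s$. Then $Y=Y_1/G$ for a connected Galois \'etale cover $Y_1$ with trivial cotangent bundle. The group $G$ acts faithfully on $V=H^0(Y_1,\Omega^1)$. We have $S=V'/G$, and $|G|=\deg(F_s/Y')$ for general $s$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We may take $R$ integral. It is finite over $\TT$, being proper and affine. The coordinates on $\TT_y$ have minimal polynomials over $k(\TT)$, whose coefficients are regular on $\TT$ by normality. These coefficients define a map $c:\TT\to\mathbb A^N$. The map $R\to\TT_y\times\mathbb A^N$ is proper, and it lands in a closed subscheme finite over $\mathbb A^N$. So $R\to\mathbb A^N$ is proper, and therefore so is $c$. Thus $S$ is a variety, $f$ is proper, and $f_*\cO_\TT=\cO_S$. As $\TT$ is normal, the general fiber is irreducible.

The ring $\cO(S)$ embeds in $\cO(R)$, which is finite over $\cO(\TT_y)$. Hence $\dim S\le n$. The map $\TT\to Y'\times S$ is proper and affine, so it is finite. It follows that $\dim S=n$ and that this map is surjective.

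(2) Choose a general basis $v_1,\dots,v_n$ of $\TT_y$. Since $\TT_y\to S$ is surjective, the points $s_i=f(v_i)$ are general. Let $\tilde Y$ be a component of $F_{s_1}\times_{Y'}\dots\times_{Y'}F_{s_n}$ through $(v_1,\dots,v_n)$. It is locally cut out in $\prod F_{s_i}$ by $n(n-1)$ equations, so $\dim\tilde Y\ge n$. Thus $\phi:\tilde Y\to Y'$ is finite and surjective. The bundle $\phi^*\Omega^1$ has tautological sections $\omega_1,\dots,\omega_n$, which are independent at $(v_1,\dots,v_n)$.

The zero section of $\TT$ is contracted by $f$. The fiber containing it is complete and stable under scaling, so it equals the zero section. Suppose a constant linear combination $\omega$ of the $\omega_i$ vanishes somewhere. The image of $\omega:\tilde Y\to\TT$ is complete and connected, so it lies in that fiber, and $\omega=0$. Hence the $\omega_i$ form a basis everywhere.

(3) The argument is a familiar one; compare \cite{LS}. Now $k(\tilde Y)$ is a compositum of separable extensions of $k(Y')$. Replace $\tilde Y$ by the normalization of $Y'$ in a Galois closure. Let $G$ be the image of the Galois group in $GL(H^0(\tilde Y,\phi^*\Omega^1))$, and let $Y_1'$ be the quotient of $\tilde Y$ by the kernel.

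An element of the Galois group which fixes a point acts trivially on the fiber of $\phi^*\Omega^1$ there. It therefore acts trivially on the global sections of this trivial bundle. So $G$ acts freely on $Y_1'$. The sections descend to $Y_1'$ and trivialize its cotangent bundle. Undoing the Frobenius twist gives $Y_1$. Then $\TT=(Y_1'\times V')/G$ and $S=V'/G$, and the general fiber of $f$ is $Y_1'$.
\end{proof}

\subsection{}
Let $(Z,\Phi)$ be a dual scheme of $\cD_Y$. Let $\cK$ be the kernel of $\Phi$, a complex of $\cD_Y\boxtimes\cO_Z$-modules. For a vector bundle $E$ on $Y$, the complex $Rp_{Z*}(E^\vee\otimes\cK)$ is the dual of $\Phi^{-1}(\cD_Y\otimes E)$, since both give the functor $F\mapsto R\Gamma(Y,E^\vee\otimes\Phi F)$. By Beilinson's criterion, $\cK$ has bounded coherent cohomology on $Y\times Z$. Its rank $r$ is the rank of every $P_z$.

We now assume that $p\nmid r$. By Lemma \ref{basic} this is automatic for $p>n$.

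\begin{Prop}\label{cover}
The hypotheses of Lemma \ref{fibration}, including that of part (3), are satisfied, and $|G|$ divides $r$. There is a proper surjective map $h:Z\to S$ with $h_*\cO_Z=\cO_S$, such that $\cK$ is supported on $\TT\times_SZ$.
\end{Prop}

\begin{proof}
Regard $\cK$ as a complex on $\TT\times Z$, with support $W$. The map $W\to Y'\times Z$ is finite, and it is surjective because $r\ne0$.

We claim that $W\to\TT$ is proper; compare \cite{BNP}. The complex $Rp_{\TT*}(\cK\otimes^LN)$ is coherent for every perfect $N$ on $\TT\times Z$, since this holds for external products. If the claim fails, a relative compactification of $W$ provides a closed integral curve $C\subset W$ which is not proper over $\TT$. This curve is affine. Taking $N=\cO_C$, we see that every cohomology sheaf of the derived restriction of $\cK$ to $C$ has coherent direct image on $\TT$. One of these sheaves has support $C$, so it contains a copy of $\cO_C$. Then $C$ is finite over $\TT$, a contradiction.

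The image of $W$ in $\TT$ contains the support of every $\Phi(F)$, so $W\to\TT$ is surjective. Put $W_y=W\cap(\TT_y\times Z)$. It is finite and surjective over $Z$, and proper over $\TT_y$. The image $R$ of $W_y\times_ZW$ in $\TT_y\times\TT$ satisfies the hypothesis of Lemma \ref{fibration}.

The endomorphism rings of the identity dg functors on the two sides are $\cO(Z)$ and $\cO(\TT)$. Both map isomorphically, by multiplication, onto $\operatorname{End}(\cK)$. This gives $h:Z\to S$ with $\cO(Z)=\cO(S)$ and $W\subset\TT\times_SZ$. The map $W\to S$ is proper and surjective, and $W\to Z$ is surjective. So $h$ is proper and surjective.

Let $s$ be general, $d=\deg(F_s/Y')$, and $h(z)=s$. Each cohomology module $M$ of $P_z$ is supported on $F_s$. At the generic point of $F_s$, it is filtered by modules over a central simple algebra of degree $p^n$. So its length $l$ over $\cO_\TT$ at that point is divisible by $p^n$. Computing the rank of $M$ over $\cO_{Y'}$ in two ways gives $dl=p^n\rk M$. Hence $d$ divides $\rk M$, and so $d$ divides $r$.
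\end{proof}

It remains to identify $Y_1$. Triviality of the cotangent bundle does not suffice for this in characteristic $p$. The additional input is that the fibers of $h$ are connected.

\begin{Thm}\label{positive}
Suppose $\cD_Y$ has a dual scheme for which $r$ is prime to $p$. Then $Y\cong A/G$, with $|G|$ dividing $r$.
\end{Thm}

\begin{proof}
We show that $Y_1$ is an abelian variety. Let $V^\circ\subset V'$ be the dense open set on which $G$ acts freely. Put $Z_1=Z\times_SV^\circ$, with projection $h_1:Z_1\to V^\circ$. Then $Z_1$ is smooth, and $\cO(Z_1)=\cO(V^\circ)$ by flat base change. In particular $Z_1$ is connected.

Pull $\cK$ back to $Y_1\times Z_1$. As a complex on $Y_1'\times V'\times Z_1$, it is supported on the disjoint union of the sets $v=g\,h_1(z)$, for $g\in G$. Its cohomology sheaves split accordingly. Some summand $\cH$ of one of them has rank $r_0$ prime to $p$. After composing $h_1$ with an element of $G$, we may assume that $\cH$ is supported on $v=h_1(z)$.

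For a global vector field $\xi$ on $Y_1$, the central element $\xi^p-\xi^{[p]}$ is a linear form $\ell_\xi$ on $V'$, which is nonzero if $\xi\ne0$. It acts on $\cH$ as $\ell_\xi\circ h_1$ plus a nilpotent operator. It therefore acts as $r_0\,\ell_\xi\circ h_1$ on $(\bigwedge^{r_0}\cH)^{\vee\vee}$, which is a line bundle with an integrable relative connection. Tensor this line bundle with the inverse of its restriction to one fiber $Y_1\times\{z_0\}$. We obtain $(\cL,\nabla)$ with
\[
\nabla_\xi^p-\nabla_{\xi^{[p]}}=r_0\bigl(\ell_\xi\circ h_1-\ell_\xi(h_1(z_0))\bigr).
\]

Let $a:Y_1\to\Alb$ be the Albanese map. Since $Z_1$ is reduced and connected, $\cL$ is classified by a map to $\operatorname{Pic}^0(Y_1)_{red}$. So $\cL$ is the pullback of a line bundle on $\Alb\times Z_1$.

Let $\mathfrak h$ be the space of global vector fields annihilated by $da$. It is stable under $\xi\mapsto\xi^{[p]}$. Each $\xi\in\mathfrak h$ acts on the pullback $\cL$ by a canonical operator $\nabla^0_\xi$, and $(\nabla^0_\xi)^p=\nabla^0_{\xi^{[p]}}$. The difference $\eta(\xi)=\nabla_\xi-\nabla^0_\xi$ lies in $\cO(Y_1\times Z_1)=\cO(V^\circ)$. It commutes with $\nabla^0_\xi$ and is linear in $\xi$. Thus, as rational functions on $V'$,
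\begin{equation}\label{AS}
\eta(\xi)^p-\eta(\xi^{[p]})=r_0\,\ell_\xi+\text{constant},\qquad\xi\in\mathfrak h.
\end{equation}

Suppose $\mathfrak h\ne0$. Let the degree of a rational function be its order of pole along the hyperplane at infinity. For $\xi\ne0$, the right side of \eqref{AS} has degree $1$. Choose $\xi\ne0$ for which the degree $\delta$ of $\eta(\xi)$ is largest. If $\delta\le0$, the left side has degree at most $0$. If $\delta\ge1$, it has degree $p\delta$. Both cases are impossible, so $\mathfrak h=0$.

The map $da$ is a map of trivial bundles on a projective variety, so it is given by a constant matrix. We have just shown that this matrix is injective. It is surjective by Igusa's theorem that the Albanese map is injective on global one-forms \cite{Ig}. So $a$ is finite \'etale, and $Y_1$ is an abelian variety by the Serre--Lang theorem \cite[\S18]{Mum}.
\end{proof}

Theorems \ref{exist}, \ref{zero} and \ref{positive}, with Lemma \ref{basic}, prove Theorem \ref{main}. They also prove the statement made after it for $0<p\le n$.

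\section{Twists and stacks}\label{sec:stack}

In this section $k$ has characteristic zero, and $\cD$ is any sheaf of twisted differential operators on $Y$. We use reduction modulo a prime and the large center of $\cD$, a method familiar from \cite{BK}.

\begin{proof}[Proof of Theorem \ref{twisted}]
Theorem \ref{exist} shows that (1) implies (2). Since dual schemes are smooth, (2) implies (3). Assume (3), with stack $Z$ and Azumaya algebra $\mathcal B$. We regard $\mathcal B$-modules as twisted sheaves. Fix $y\in Y$ and put $\delta_y=\cD\otimes_{\cO}k(y)$. Let $F$ and $F'$ be the twisted perfect complexes corresponding to $\delta_y$ and $\cD$.

\smallskip
\emph{Step 1: $F$ has nowhere vanishing rank.} Let $z$ be a $k$-point of $Z$. The dual of the derived fiber at $z$ is a contravariant dg functor from $\Dc(\cD)$ to finite-dimensional complexes. It is represented by a complex $P$ of quasicoherent $\cD$-modules, and $P$ is $\cO$-coherent by Beilinson's criterion. In particular $\cD\cong\cD_{L^{1/e}}$ for some $L$ and $e$. For the object $N$ corresponding to $\mathcal B$ we have $\chi(N,P)\ne0$. By \eqref{prop}, $\rk P\ne0$. So $\chi(\delta_y,P)=(-1)^n\rk P$ is nonzero, as claimed.

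\smallskip
\emph{Step 2: a convolution kernel.} Tensor product with the untwisted complex $F^\vee\otimes F'$ defines a dg endofunctor $T$ of $\Dc(\cD)$. It has a left adjoint $T^L$, given by the dual complex. By Step 1, the trace splits $\cO_Z$ off $F^\vee\otimes F$. So $\cD$ is a direct summand of $T(\delta_y)$.

Let $\cK$ be the kernel of $T$, a complex of $\cD\boxtimes\cD^{op}$-modules. For a vector bundle $E$ we have
\begin{align*}
Rp_{1*}(\cK\otimes p_2^*E)&=T(\cD\otimes E),\\
Rp_{2*}(p_1^*E^\vee\otimes\cK)&=R\mathcal Hom_{\cD}(T^L(\cD\otimes E),\cD).
\end{align*}
By Beilinson's criterion, $\cK$ has bounded cohomology, which is coherent over both $\cD\boxtimes\cO_Y$ and $\cO_Y\boxtimes\cD^{op}$. The complex $T(\delta_y)$ is the derived restriction of $\cK$ to $Y\times\{y\}$. Hence there are a cohomology sheaf $\cH$ of $\cK$ and an index $i$ for which the $\cD$-module $M=\mathcal Tor_i(\cH,k(y))$ has characteristic variety $T^*Y$.

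\smallskip
\emph{Step 3: reduction.} Choose models of $Y$, $y$, $L$ and $\cH$ over a finitely generated subring of $k$ containing $1/e$. The two coherence properties of $\cH$ are expressed by finitely many relations, which write the derivatives of local generators in terms of those generators. So they hold for the model after the subring is enlarged.

By generic freeness, we may also assume that $\cH$, its $\mathcal Tor$ sheaves with $k(y)$, and the graded module of a good filtration on $M$ are flat over the subring. Then the formation of $M$ commutes with reduction, and the reduction of $M$ still has full characteristic variety.

Reduce at a geometric closed point, obtaining a variety $Y_0$ of positive characteristic. The reduction of $\cD$ is Morita equivalent to $\cD_{Y_0}$, so it is an Azumaya algebra over $\TT=T^*Y_0'$. The support of the reduction of $\cH$ in $\TT\times\TT$ is finite over $\TT\times Y_0'$ and over $Y_0'\times\TT$. Its intersection $R$ with $\TT\times\TT_y$ is therefore proper over both factors. The reduction of $M$ is supported on the image of $R$ in $\TT$, and it is not a torsion module over the center. So $R$ surjects onto $\TT$.

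By Lemma \ref{fibration}(2), the Chern classes of $Y_0$ are numerically trivial. For an ample class $h$ on $Y$ we deduce
\[
c_1h^{n-1}=c_1^2h^{n-2}=c_2h^{n-2}=0,
\]
where the last two terms are omitted if $n=1$. By the Hodge index theorem, $c_1$ is numerically trivial. Yau's theorem says that a complex projective manifold with $c_1\equiv0$ and $c_2h^{n-2}=0$ is a finite \'etale quotient of an abelian variety; see \cite{Y} and \cite[Ch.~IV, \S4]{Ko}. The Lefschetz principle now gives (1).
\end{proof}

The sufficient condition of Section \ref{sec:equiv} turns out to be necessary, so we obtain the complete list of twists.

\begin{Cor}\label{list}
The sheaf $\cD$ has a dual scheme if and only if $Y\cong A/G$ and $\cD\cong\cD_{L^{1/e}}$ for some $A$, $G$, $L$ and $e$ satisfying \eqref{star}.
\end{Cor}

\begin{proof}
Sufficiency is Theorem \ref{equiv}. Conversely, Theorem \ref{twisted} and Step 1 of its proof give $Y=A/G$ and $\cD\cong\cD_{L^{1/e}}$. Dividing by the translations in $G$, we may assume that $G$ contains no nontrivial translation. Then $\Gamma$ acts faithfully on $\xnat$, so a general point $x$ has trivial stabilizer. By \eqref{JI}, the module $I(\cP_x)$ has only scalar endomorphisms. Lemmas \ref{points} and \ref{basic} give a class $\kappa$ with $\chi(\kappa\cdot I(\cP_x))=\pm1$. Up to the sign of $\kappa$, this is \eqref{star}.
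\end{proof}

\section{Some examples}\label{sec:ex}

\subsection{}
Let $p\ne2$. Take elliptic curves $E_1$, $E_2$ and a point $\tau\in E_1$ of order two. Let $G=\mathbb Z/2$ act on $A=E_1\times E_2$ by $(u,v)\mapsto(u+\tau,-v)$. The bielliptic surface $Y=A/G$ maps to $E_1/\langle\tau\rangle$ and to $E_2/\pm1=\mathbb P^1$. Let $L$ be the product of the pullbacks of line bundles of degree one on these two curves, and take $e=2$.

Then $K=A[2]$, and $\cE$ is a line bundle with $\chi(\cE)=1$. So $\Gamma\cong G$ acts freely on $X$, and $B$ is again a bielliptic surface. The dual scheme of $\cD_{L^{1/2}}$ is the fourfold $\xnat/G$, and the kernel has rank two.

In odd characteristic this fourfold is a dual scheme of $\cD_Y$ itself. In characteristic zero $\cD_Y$ has no dual scheme. Thus an equivalence of the form \eqref{LR} can exist modulo every odd prime without existing in characteristic zero.

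\subsection{}
The coprimality condition in Theorem \ref{main} is a real restriction. Let $p=3$, and let $Y=A/G$ be a bielliptic surface with $G=\mathbb Z/3$. Suppose $A_1\to Y$ were an \'etale cover by an abelian variety, of degree prime to $3$. Then $A_1\times_YA$ would be a connected \'etale cover of $A_1$. So $G$ would act on it, and hence on $A$, by translations. This is false, and therefore $\cD_Y$ has no dual scheme.

\end{document}
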